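\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\VV}{\mathscr V}
\newcommand{\LL}{\mathscr L}
\newcommand{\WW}{\mathscr W}
\newcommand{\FF}{\mathscr F}
\newcommand{\OE}{\mathcal O_{\mathcal E}}
\newcommand{\D}{\mathcal D}
\newcommand{\An}{\mathsf A}
\newcommand{\Sn}{\mathsf S}
\newcommand{\Tn}{\mathsf T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\Mbar}{\overline M}
\newcommand{\dR}{{dR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tors}{\mathrm{torsion}}
\newcommand{\Gord}{\Gamma^{\mathrm{ord}}}
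\newcommand{\To}{\longrightarrow}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Integral de Rham theory for weakly holomorphic modular forms]{Integral de Rham theory for weakly holomorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F11, 11F33, 14F40; Secondary 14F30}

\begin{abstract}
Brown and Hain identified the rational de~Rham cohomology of the moduli stack of elliptic curves, with coefficients in a symmetric power, with a quotient of a space of weakly holomorphic modular forms. We prove that their isomorphism holds over $\Z$ modulo torsion, in every weight and level, with no prime inverted. We characterize the integral classes by their ordinary projections. In level one we show that the torsion cannot be kept, and we determine the kernel and cokernel up to finite groups.
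\end{abstract}

\maketitle

\section{Introduction}

Write $M_k^!$ for the abelian group of weakly holomorphic modular forms of weight $k$ and level one whose Fourier coefficients are \emph{integers}, and put $\D=q\,d/dq$. Let $\M$ be the moduli stack of elliptic curves over $\Z$. It carries the $n$th symmetric power $\VV_n$ of the first de~Rham cohomology of the universal curve, with its Gauss--Manin connection $\nabla$. A form of weight $n+2$ is a one-form with values in $\VV_n$, and this gives a homomorphism
\begin{equation}\label{eqn:map}
\varpi : M_{n+2}^!/\D^{n+1}M_{-n}^! \To H^1_\dR(\M;\VV_n).
\end{equation}
Brown and Hain \cite[Thm.~1.2]{BH} proved that $\varpi\otimes\Q$ is an isomorphism. Their proof divides by $6$ and by $1,2,\dots,n$, and they point out that it remains valid in characteristic greater than $\max\{3,n\}$. Thus the two sides of (\ref{eqn:map}) define two integral structures on the space in which periods and quasi-periods are computed. Here we show that they are equal.

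An example in weight $12$ shows what is involved. The quasimodular form $E_2E_{10}$ is the top component of an integral one-form with values in $\VV_{10}$, and
\begin{equation}\label{eqn:example}
E_2E_{10}=E_6^2+\tfrac{5184}{5}\,\Delta+\tfrac65\,\D E_{10}.
\end{equation}
It follows that the class of $\Delta/5$ is integral (Remark~\ref{rem:log}). If the two integral structures agree, there must be a form $g\in M^!_{-10}\otimes\Q$ for which $\Delta/5-\D^{11}g$ has integer coefficients. The reduction procedure of \cite{BH} does not produce $g$. Its existence will come from the fact that $5$ divides $\tau(5)$.

\subsection{Statement of the theorem}
By a \emph{modular curve} we mean a stack $Y$ with an affine \'etale morphism $Y\to\M$. Besides $\M$, examples are the usual models over $\Z$ attached to $\Gamma_0(N)$ and $\Gamma_1(N)$ by level structures of type $\mu_N$. Curves attached to non-congruence subgroups are included, as are the open subsets obtained by removing the zeros of a modular form. Let $\omega$ be the Hodge bundle and set $M_k^!(Y)=\Gamma(Y,\omega^k)$.

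The description of de~Rham cohomology by modular forms goes back to Scholl \cite{Scholl} and Coleman \cite{Coleman}. Over fields of characteristic zero it is given for general level in \cite{KS,Candelori}, and with poles in the upper half plane by Brown and Fonseca \cite{BF}. The closest integral result is that of Kazalicki and Scholl \cite[\S\S4--5]{KS}, which treats logarithmic cohomology and rests on a quasi-isomorphism that requires $n!$ to be invertible. The integral BGG complexes of Lan and Polo \cite{LP} likewise assume that the weight is small compared with $p$. Ortiz \cite{Ortiz} goes beyond their range modulo $p$, for simple modules of $p$-restricted weight. The following theorem has no condition relating the weight, the level and the primes.

\begin{thm}\label{thm:main}
For every modular curve $Y$ and every $n\ge0$, the map $\varpi$ induces an isomorphism of abelian groups
$$
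\big(M_{n+2}^!(Y)/\D^{n+1}M_{-n}^!(Y)\big)/\tors\ \overset{\sim}{\To}\ H^1_\dR(Y;\VV_n)/\tors .
$$
\end{thm}

\noindent
The theorem of Brown and Hain is the case $Y=\M$, tensored with $\Q$.

\subsection{The integral classes}
Denote the group in Theorem~\ref{thm:main} by $\Lambda_n(Y)$. It has finite rank, but it is usually not finitely generated. For a prime $p$, let $e=\lim U^{s!}$ be the ordinary projector on $p$-adic modular forms (\S\ref{sec:projector}).

\begin{thm}\label{thm:classes}
The class of $f\in M^!_{n+2}(Y)\otimes\Q_p$ lies in $\Lambda_n(Y)\otimes\Z_p$ if and only if $ef$ is integral.
\end{thm}

In level one this can be stated in terms of Fourier coefficients. Let $M_k$ and $S_k$ be the spaces of holomorphic modular forms and cusp forms over $\Q$.

\begin{cor}\label{cor:levelone}
Let $k\ge4$ be even.
\begin{enumerate}
\item A form $\sum a_mq^m\in M_k^!\otimes\Q$ lies in $M_k^!+\D^{k-1}(M^!_{2-k}\otimes\Q)$ if and only if, for each prime $p$, there is an $s$ such that $a_m$ is $p$-integral whenever $p^s\mid m$.
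\item One has $\Lambda_{k-2}(\M)\otimes\Z_p\cong\Z_p^r\oplus\Q_p^{d-r}$, where $d=\dim M_k+\dim S_k$ and $r$ is the number of eigenvalues of $T_p$ on $M_k$ that are $p$-adic units.
\item A weakly holomorphic quasimodular form of weight $k$ and depth at most $k-2$ with integer coefficients is the sum of an element of $M_k^!$ and the derivative of a weakly holomorphic quasimodular form.
\end{enumerate}
\end{cor}

For instance, $\Delta$ is a $p$-adic limit of forms $\D^{11}g$ with $g\in M_{-10}^!\otimes\Q$ exactly when $p\mid\tau(p)$.

The link between Frobenius slopes and divisibility of expansion coefficients is an old one; see Katz \cite{Katz85} and Scholl \cite{Scholl}. The limits of Guerzhoy, Kent and Ono \cite{GKO} are closely related to Corollary~\ref{cor:levelone}(2). For the role of slopes in the crystalline cohomology of affine varieties, see Caro and D'Addezio \cite{CD}. Our main outside input is de~Jong's full faithfulness theorem \cite{dJ}, which we use at the supersingular points.

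\subsection{Torsion}
One would like (\ref{eqn:map}) itself to be an isomorphism. This is false for every even $n\geq2$. Write $A^{(\infty)}$ for the direct sum of countably many copies of $A$.

\begin{thm}\label{thm:torsion}
Let $Y=\M$ and let $n\ge2$ be even.
\begin{enumerate}
\item There are finite groups $A_n$ and $A_n'$ such that
$$
\ker\varpi\cong(\Z/n!)^{(\infty)}\oplus A_n,\qquad
\coker\varpi\cong\bigoplus_{k=1}^n(\Z/k)^{(\infty)}\oplus A_n'.
$$
\item The kernel has exponent $n!$. The exponent of the cokernel divides $96\,n!$ and equals $(n!)^{1+o(1)}$ as $n\to\infty$.
\item If $n\ge4$, the map $\varpi$ formed over a commutative ring $R$ is an isomorphism if and only if $n!\in R^\times$.
\end{enumerate}
\end{thm}

So the denominators of \cite{BH}, which disappear modulo torsion, are of the right order of magnitude when torsion is kept. We do not determine $A_n$ and $A'_n$. An exact statement is recovered by changing the coefficients. Let $\LL_n\subset\VV_n$ be the smallest $\nabla$-stable submodule containing $\omega^n$.

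\begin{prop}\label{prop:lattice}
The map $M_{n+2}^!(Y)/\D^{n+1}M_{-n}^!(Y)\to H^1_\dR(Y;\LL_n)$ is injective. It is bijective if $Y$ is a scheme. If $Y=\M$ and $n$ is even, its cokernel is $\Z/12$ when $12\mid n+2$, and is zero otherwise.
\end{prop}

\section{Definitions/Background}

\subsection{Modular curves over $\Z$}\label{sec:curves}
Fix a modular curve $Y$ and a prime $p$. Let $N=4$ if $p$ is odd and $N=3$ if $p=2$. Adding a full level $N$ structure gives a modular curve $Y(N)$. It is an affine scheme, and a torsor over $Y_{\Z[1/N]}$ under $G=\mathrm{GL}_2(\Z/N)$; see \cite{KM}. Put
$$
Z=\Spec B=Y(N)_{\Z_p}.
$$
For a vector bundle $\FF$ on $Y$ we have
\begin{equation}\label{eqn:descent}
H^i(Y,\FF)\otimes\Z_p=H^i\big(G,\Gamma(Z,\FF)\big).
\end{equation}
As $|G|$ divides $96$, the group $H^1(Y,\FF)$ is killed by $96$. If $Y$ is a scheme, then $G$ acts freely and $H^1(Y,\FF)=0$.

\subsection{Gauss--Manin connection} (\cite[App.~1]{Katz73}.)
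Write $\VV=\VV_1$. The Hodge filtration $F^k=\omega^k\cdot\VV_{n-k}$ of $\VV_n$ has graded pieces $\gr^k=\omega^{2k-n}$ for $0\le k\le n$. We identify $\Omega=\Omega^1_{Y/\Z}$ with $\omega^2$ by the Kodaira--Spencer map. Then $F^n\otimes\Omega=\omega^{n+2}$, and the map $\gr^k\to\gr^{k-1}\otimes\Omega$ induced by $\nabla$ is multiplication by $k$.

On the Tate curve, $\VV$ has a basis $\An,\Tn$ in which $\Tn$ generates $\omega$, $\nabla\An=0$ and $\nabla\Tn=\An\,dq/q$. We write sections of $\VV_n$ and $\VV_n\otimes\Omega$ as $s=\sum s_k\An^{n-k}\Tn^k$ and $\eta=\sum\eta_k\An^{n-k}\Tn^k\,dq/q$. With $s_{n+1}=0$,
\begin{equation}\label{eqn:nabla}
(\nabla s)_k=\D s_k+(k+1)s_{k+1}.
\end{equation}

\subsection{Traces and residues}\label{sec:trace}
Let $\sigma$ be a lift of the absolute Frobenius to a smooth formal curve over $\Z_p$. It is finite and flat of degree $p$. Its traces $\Tr$ on functions and $\tr$ on one-forms (see \cite[Ch.~III]{RD}) satisfy
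\begin{equation}\label{eqn:trace}
\tr(\sigma(a)\xi)=a\tr\xi,\qquad \tr(a\,\sigma^*\xi)=\Tr(a)\,\xi,\qquad \tr(da)=d\Tr(a).
\end{equation}
Modulo $p$, the map $\tr$ is the Cartier operator $C$, which is surjective and whose kernel consists of the exact forms. We extend $C$ to a map $\omega^{pn}\otimes\Omega\to\omega^n\otimes\Omega$ by $C(\gamma^p\xi)=\gamma\,C(\xi)$.

If $W$ is the ring of Witt vectors of a perfect field, let $\OE$ be the $p$-adic completion of $W[[u]][1/u]$. For any Frobenius lift $\sigma$ of $\OE$, the residue $\Res:\OE\,du\to W$ satisfies
\begin{equation}\label{eqn:res}
\Res\circ\tr=\sigma^{-1}\circ\Res.
\end{equation}

\subsection{$p$-adic modular forms}\label{sec:padic}
Let $t\in\Z[j]$ be a monic polynomial whose roots modulo $p$ are the supersingular invariants. Write $\Gord(\FF)$ for the $p$-adic completion of $\Gamma(Y,\FF)[1/t]$. Since $B$ is finite over $B^G$ and completion is flat, $\Gord(\FF)$ is the module of $G$-invariant sections of $\FF$ on the formal ordinary locus of $Z$. Put $P_k=\Gord(\omega^k)$. An element of $P_k\otimes\Q$ is \emph{integral} if it lies in $P_k$.

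We recall some constructions of Katz \cite{Katz73}, \cite[Ch.~V]{Katz76}. They pull back from $\M$ to $Y$, because $Y\to\M$ is \'etale. The basis $\An,\Tn$ is defined over the Igusa tower, where $\An$ spans the unit root subbundle. It gives decompositions
\begin{equation}\label{eqn:split}
\Gord(\VV_n)=\bigoplus_{k=0}^nP_{2k-n},\qquad \Gord(\VV_n\otimes\Omega)=\bigoplus_{k=0}^nP_{2k-n+2},
\end{equation}
in which $\nabla$ is given by (\ref{eqn:nabla}). Here $\D:P_k\to P_{k+2}$ is the derivation dual to the one-form $\delta=\Tn^2$. Division by the canonical subgroup gives a Frobenius lift $V$ with $V^*\delta=p\delta$. Define $U$ by $\tr(f\delta)=(Uf)\delta$. Both operators preserve $P_k$, and (\ref{eqn:trace}) gives
\begin{equation}\label{eqn:UV}
UV=1,\qquad \D V=pV\D,\qquad U\D=p\D U.
\end{equation}
Hence $P_k=VP_k\oplus\ker U$, and $\D$ respects these decompositions. Moreover, \emph{$\D$ is bijective on the summands $\ker U$.} Indeed, modulo $p$ on $Z$ we have $\ker\D=\operatorname{im}V$ and $\operatorname{im}\D=\ker U$ by Cartier's theorem, and bijectivity lifts to $\Z_p$ and passes to $G$-invariants.

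The Hasse invariant $h$ equals $\Tn^{p-1}$ modulo $p$. Therefore
\begin{equation}\label{eqn:UC}
Uf\equiv C(h^nf)\pmod p\qquad\text{for } f\in P_{n+2}.
\end{equation}
When $Y=\M$, the $q$-expansion map embeds $P_k/p$ in $\F_p\lp q\rp$, and $U$, $V$, $\D$ act on $q$-expansions in the usual way.

\section{De~Rham cohomology}

The group $H^1_\dR(Y;\VV_n)$ is the hypercohomology of $\VV_n\to\VV_n\otimes\Omega$ on the \'etale site of $Y$. It has finite rank \cite[II.6]{Deligne}, and there is an exact sequence
\begin{equation}\label{eqn:edge}
0\To\Gamma(Y,\VV_n\otimes\Omega)/\nabla\Gamma(Y,\VV_n)\To H^1_\dR(Y;\VV_n)\To H^1(Y,\VV_n).
\end{equation}

\subsection{The bundle $\LL_n$}
The argument of \cite[\S4]{BH} and \cite[\S2]{Scholl} needs no denominators once the Hodge filtration is rescaled. Set
$$
\LL_n=\sum_{k=0}^n\frac{n!}{k!}\,F^k,\qquad F^k\LL_n=F^k\cap\LL_n .
$$
Then $n!\,\VV_n\subset\LL_n\subset\VV_n$. If $\Sn,\Tn$ is any local basis of $\VV$ with $\Tn\in\omega$, the sections $\frac{n!}{k!}\Sn^{n-k}\Tn^k$ form a basis of $\LL_n$. This is the bundle with connection classically attached to a differential operator of order $n+1$ \cite[I.4]{Deligne}, here Bol's operator.

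\begin{lem}\label{lem:split}
The bundle $\LL_n$ is the smallest $\nabla$-stable submodule containing $\omega^n$. For each section $f$ of $\omega^{-n}$ there is a unique section $\phi(f)$ of $\LL_n$ which has image $n!f$ in $\gr^0$ and satisfies $\nabla\phi(f)\in\omega^{n+2}$. The connection is injective on $F^1\LL_n$, and
$$
\LL_n=\phi(\omega^{-n})\oplus F^1\LL_n,\qquad \LL_n\otimes\Omega=\omega^{n+2}\oplus\nabla F^1\LL_n .
$$
\end{lem}

\begin{proof}
Since $\nabla F^k\subset(kF^{k-1}+F^k)\otimes\Omega$ and $k\cdot n!/k!=n!/(k-1)!$, the connection preserves $\LL_n$ and induces isomorphisms $\gr^k\LL_n\to\gr^{k-1}\LL_n\otimes\Omega$ for $1\le k\le n$. This proves the first assertion. It also shows that $\nabla:F^1\LL_n\to(\LL_n/F^n)\otimes\Omega$ is an isomorphism of sheaves, and the other assertions follow.
\end{proof}

Let $\pi:\LL_n\otimes\Omega\to\omega^{n+2}$ be the projection. Solving (\ref{eqn:nabla}) gives
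\begin{equation}\label{eqn:formulas}
\phi(f)_k=(-1)^k\frac{n!}{k!}\D^kf,\qquad \pi(\eta)=\sum_{i=0}^n(-1)^i\frac{(n-i)!}{n!}\D^i\eta_{n-i}.
\end{equation}
In particular $\nabla\phi(f)=(-1)^n\D^{n+1}f$. So Bol's operator is defined on $Y$ over $\Z$, and $\varpi$ is well defined.

\begin{cor}\label{cor:bounded}
For every $\eta\in\Gamma(Y,\VV_n\otimes\Omega)$, the class of $n!\,\eta$ is in the image of $\varpi$. The kernel of $\varpi$ is killed by $n!$, and its cokernel by $96\,n!$.
\end{cor}

\begin{proof}
The form $n!\,\eta$ is cohomologous to $\pi(n!\,\eta)$. If $f=\nabla s$ lies in $\omega^{n+2}$, then $n!\,s=\phi(s_0)$, where $s_0$ is the image of $s$ in $\gr^0$. Hence $n!f=\pm\D^{n+1}s_0$. Now use (\ref{eqn:edge}).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lattice}}
By Lemma~\ref{lem:split}, the de~Rham complex of $\LL_n$ is the sum of $\omega^{-n}\to\omega^{n+2}$ and an acyclic complex. So the map in question is injective, and its cokernel is the kernel of $H^1(Y,\omega^{-n})\to H^1(Y,\omega^{n+2})$. It remains to check the known fact that, for even $k$, the group $H^1(\M,\omega^k)$ is $\Z/12$ if $k\equiv2\bmod12$ and is zero otherwise.

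Its $p$-torsion is the quotient of $\Gamma(\M_{\F_p},\omega^k)$ by the image of $M_k^!$. By \cite[\S6]{Formulaire}, the rings of forms in characteristics $2$ and $3$ are $\F_2[a_1,\Delta^{\pm1}]$ and $\F_3[b_2,\Delta^{\pm1}]$. The integral forms reduce to the subrings $\F_2[a_1^4,a_1^6,\Delta^{\pm1}]$ and $\F_3[b_2^2,b_2^3,\Delta^{\pm1}]$. So the group vanishes unless $k=2+12m$, and then it is cyclic. The form $b_2\Delta^m$ is defined modulo $12$ and gives an element of order $12$. The $3$-part is killed by $3$, by (\ref{eqn:descent}). At $p=2$ we may adjoin a cube root of unity and replace $G$ by $\mathrm{SL}_2(\F_3)$. We may then divide by $\pm1$, which acts trivially on a torsion-free module. The resulting group has order $12$, so the $2$-part is killed by $4$. \qed

\section{Proof of Theorem~\ref{thm:main}}

Fix a prime $p$ and put $M=M_{n+2}^!(Y)\otimes\Z_p$. We shall map the integral cohomology to a lattice of ordinary forms. We show first that $M$ already maps onto this lattice, and then that the classes in the kernel are infinitely divisible modulo torsion.

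\subsection{Ordinary projection}\label{sec:projector}
If $n>0$, put $P=P_{n+2}$. If $n=0$, let $P\subset P_2$ consist of the one-forms with residue zero at every supersingular point of $Z$. In both cases $P$ contains the image of $M$, and is closed and saturated in the module $P_{n+2}$ of $Y(N)$. It is stable under $U$, by (\ref{eqn:res}) when $n=0$.

The next lemma constructs Hida's projector \cite{Hida} by means of Anderson's contraction argument \cite{Anderson}.

\begin{lem}
The operators $U^{s!}$ converge pointwise on $P$ to an idempotent $e$. The $\Z_p$-module $eP$ is free of finite rank, $U$ is bijective on it, and $U^sf\to0$ for $f\in\ker e$.
\end{lem}

\begin{proof}
The space $P/p$ embeds in $\Gamma(Z,\omega^{n+2})[1/t]/p$. This is a finitely generated module over a finitely generated $\F_p$-algebra, and $U(a^pf)=aUf$ on it. Filter it by degree with respect to finite sets of generators. Then $\deg Uf\le p^{-1}\deg f+c$ for a constant $c$. So every orbit of $U$ eventually enters one finite $U$-stable subspace. By induction on $r$, it follows that $P/p^r$ is a union of finite $U$-stable subgroups. Fitting's lemma, applied to these subgroups, gives $e$ and the assertions about $U$. Finally, $eP$ is complete and torsion-free, and $eP/p$ is finite.
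\end{proof}

Represent a class of $H^1_\dR(Y;\VV_n)\otimes\Z_p$ by a one-form $\eta$ on $Z$, and send it to $e\eta_n$. If $\eta=\nabla s$, then $\eta_n=\D s_n$, which is killed by $e$ because of (\ref{eqn:UV}). Thus $e\eta_n$ depends only on the class, and so it is $G$-invariant. We obtain a map
$$
\epsilon:H^1_\dR(Y;\VV_n)\otimes\Z_p\To eP\qquad\text{with}\qquad\epsilon(\varpi f)=ef .
$$

\begin{prop}\label{prop:onto}
We have $eM=eP$.
\end{prop}

\begin{proof}
Put $\Mbar=M/p$, so that $P/p\subset\Mbar[1/t]$. It is enough to show that every $f\in P/p$ satisfies $U^sf\in\Mbar$ for large $s$. For then $eP\subset eM+p\,eP$, and Nakayama's lemma applies. Some care is needed when $p$ divides $|G|$, since an invariant form modulo $p$ need not lie in $\Mbar$.

Let $W=W(\Fbar)$, and let $R=W[[u]]$ be the completed local ring of $Z_W$ at a supersingular point $x$, with stabilizer $G_x$. Put $M_x=(\omega^{n+2}\otimes R)^{G_x}$. Taking invariants commutes with flat base change, so an element of $\Mbar[1/t]$ lies in $\Mbar$ if its image lies in $M_x/p$ for every $x$. We may suppose $M_x\ne0$.

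Let $\overline G$ be the image of $G_x$ in $\operatorname{Aut}R$. It acts faithfully on $R/p$, because the only automorphisms of the generic elliptic curve in characteristic $p$ are $\pm1$. Put $v=\prod_{\gamma\in\overline G}\gamma(u)$. By Weierstrass division, $R$ is free of rank $|\overline G|$ over $W[[v]]$. Hence
$$
R^{\overline G}=W[[v]],\qquad (R/p)^{\overline G}=\Fbar[[v]],\qquad dv\not\equiv0\pmod p .
$$
The $W[[v]]$-module $M_x$ is reflexive of rank one, so it has a generator $g$.

We claim that $dv=\beta g$ with $\beta\in\omega^{-n}\otimes R$. This can be checked at the primes of height one. The section $g$ is not divisible by $p$. At any other such prime, the residue characteristic is zero, so $dv$ vanishes to order $m-1$, where $m$ is the ramification index over $W[[v]]$. The order of $g$ there is at most $m-1$, since otherwise $g$ would be divisible by a prime element of $W[[v]]$. This proves the claim. The section $\beta$ is invariant and is non-zero modulo $p$.

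Now work modulo $p$. The function $\rho=h^n\beta^{p-1}$ is invariant, so it lies in $\Fbar[[v]]$. Write $f=ag=\beta^{-1}a\,dv$ with $a\in\Fbar\lp v\rp$. Then $h^nf=\beta^{-p}\rho a\,dv$, and (\ref{eqn:UC}) gives
$$
Uf=a'g,\qquad\text{where}\quad a'\,dv=C(\rho a\,dv).
$$
The operator $C$ does not increase the order of a pole. If $n>0$, then $v$ divides $\rho$. So $a'$ is regular if $a$ is, and otherwise its pole has smaller order than that of $a$.

If $n=0$, then $\beta\in W[[v]]$. Its order at each of the primes above is divisible by $m$ and less than $m$, so $\beta$ is a unit and we may take $\beta=\rho=1$. Residues with respect to $u$ are $|\overline G|$ times residues with respect to $v$. Applying this to a lift of $f$ in $P$ shows that $a\,dv$ has residue zero. So in this case too, $C$ lowers the order of any pole. In both cases $U^sf\in M_x/p$ for large $s$.
\end{proof}

\subsection{An operator on one-forms}
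The operator $U$ is only defined on the ordinary locus. To reach the supersingular points, choose a Frobenius lift $\sigma$ on the $p$-adic completion $\widehat B$ of $B$. In this subsection and the next, bundles are identified with their modules of sections over $\widehat B$, and $P$, $\Mbar$, $\epsilon$ refer to the modular curve $Y(N)$.

The crystalline Verschiebung is a horizontal map $\Ver:\VV\to\sigma^*\VV$ whose composite with the Frobenius is $p$. Modulo $p$, its image is $\sigma^*\omega=\omega^p$, its restriction to $\omega$ is $h$, and it kills $\An$. Define
$$
\Psi:\ \VV_n\otimes\Omega\xrightarrow{\ \Sym^n\Ver\ }\sigma^*\VV_n\otimes\Omega\xrightarrow{\ 1\otimes\tr\ }\VV_n\otimes\Omega .
$$

\begin{lem}\label{lem:Psi}
The operator $\Psi$ has the following properties.
\begin{enumerate}
\item $\Psi(\sigma(a)\eta)=a\Psi(\eta)$, and $\Psi$ preserves $\nabla\VV_n$. Its image contains $p^n\VV_n\otimes\Omega$.
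\item Modulo $p$, the image of $\Psi$ is $\Mbar$, and $\Psi\eta\equiv U\eta_n$.
\item $\Psi$ preserves $\LL_n\otimes\Omega$, and $\Psi f\equiv C(h^nf)$ modulo $p\LL_n\otimes\Omega$ for $f\in\omega^{n+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from (\ref{eqn:trace}), (\ref{eqn:UC}), the surjectivity of $\tr$, and the properties of $\Ver$ just listed. For (3), take a local basis $\Sn,\Tn$ with $\Tn\in\omega$, and let $\Sn',\Tn'$ be its pullback by $\sigma$. Then $\Ver\Tn=a\Tn'+pb\,\Sn'$ for some $a$ and $b$, and
$$
(\Ver\Tn)^n=\sum_{i=0}^n\frac{p^i}{i!}\,a^{n-i}b^i\cdot\frac{n!}{(n-i)!}\,\Sn'^{\,i}\,\Tn'^{\,n-i}.
$$
For $i\ge1$ the number $p^i/i!$ is divisible by $p$, even when $p=2$. So $(\Ver\Tn)^n$ lies in $a^n\Tn'^{\,n}+p\,\sigma^*\LL_n$. Since $\Tn^n$ generates $\LL_n$ under $\nabla$, the horizontal map $\Sym^n\Ver$ sends $\LL_n$ into $\sigma^*\LL_n$. Both assertions follow on applying $1\otimes\tr$.
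\end{proof}

\subsection{Bounded linear forms}
Put $H=H^1_\dR(Z;\VV_n)$ and $H^\vee=\Hom_{\Z_p}(H,\Z_p)$. Since $H$ has finite rank, $H^\vee$ is free of finite rank. By continuity, its elements are the $\Z_p$-linear forms on the completed module $\VV_n\otimes\Omega$ that vanish on $\nabla\VV_n$. Thus $\Psi$ acts on $H^\vee$. Our aim is to show that it acts invertibly.

Let $H^\vee_0$ be the set of $\lambda\in H^\vee$ with $\lambda\circ\Psi^s\to0$. Let $I\subset\widehat B$ be the ideal of the finite set of supersingular points in characteristic $p$.

\begin{lem}\label{lem:support}
Every $\lambda\in H_0^\vee$ is continuous for the $I$-adic topology.
\end{lem}

\begin{proof}
Fix $r\ge1$, and consider the $\widehat B$-module
$$
J=\{y\in\LL_n:\ \lambda(y\otimes\xi)\equiv0\bmod p^r\ \text{ for all }\xi\in\Omega\}.
$$
It contains $p^r\LL_n$. It is $\nabla$-stable, because $\Omega$ is invertible and $\lambda(a\nabla y)=-\lambda(y\,da)$. Choose $s$ with $\lambda\circ\Psi^s\equiv0\bmod p^r$. By Lemma~\ref{lem:Psi}, $\Psi^s(\LL_n\otimes\Omega)$ is a $\widehat B$-submodule of $\LL_n\otimes\Omega$, so it lies in $J\otimes\Omega$.

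On the ordinary locus $U$ is surjective. By Lemma~\ref{lem:Psi}(3), the image of $J$ in $\LL_n/p$ therefore contains $\omega^n/p$ on that locus. Being $\nabla$-stable, it is all of $\LL_n/p$ there. By Nakayama's lemma, $\LL_n/J$ is supported at the supersingular points, so $I^m\LL_n\subset J$ for some $m$. Hence $n!\,\lambda$ is divisible by $p^r$ on $I^m\VV_n\otimes\Omega$, and $r$ was arbitrary.
\end{proof}

Let $R=W[[u]]$ be the completion of $\widehat B$ at a supersingular point, where $W$ is now the ring of Witt vectors of the finite residue field. The lift $\sigma$ extends to $R$ and to $\OE$. An \emph{$F$-crystal} over either ring is a finite free module with a topologically quasi-nilpotent connection and a horizontal $\sigma$-linear map $\varphi$ whose linearization is invertible after inverting $p$. De~Jong's theorem \cite[Thm.~1.1]{dJ} states that \emph{extension of scalars from $R$ to $\OE$ is fully faithful on $F$-crystals.}

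\begin{lem}\label{lem:deJong}
Let $\WW$ be an $F$-crystal over $R$, and let $K\subset\WW\otimes(\OE/R)$ be a finitely generated $W$-submodule. If $\nabla K=0$ and $\varphi$ maps $K$ injectively into itself, then $K=0$.
\end{lem}

\begin{proof}
As $\OE/R$ is torsion-free, $K$ has a basis $\kappa_i$. Write $\varphi\kappa_i=\sum_l c_{il}\kappa_l$ and choose lifts $w_i\in\WW\otimes\OE$. On $\WW'=\WW\oplus\bigoplus_iRy_i$, extend $\nabla$ and $\varphi$ by
$$
\nabla y_i=\nabla w_i,\qquad \varphi y_i=\sum_lc_{il}y_l+\Big(\varphi w_i-\sum_lc_{il}w_l\Big).
$$
By hypothesis the right-hand sides are defined over $R$. Over $\OE$, the elements $y_i-w_i$ are horizontal and $\varphi$ acts on them by the constant matrix $(c_{il})$. So $\varphi$ is horizontal on $\WW'$. Thus $\WW'$ is an extension of the constant $F$-crystal $K\otimes_WR$ by $\WW$, and is itself an $F$-crystal. The map $\kappa_i\mapsto y_i-w_i$ is a morphism $K\otimes_W\OE\to\WW'\otimes\OE$. By de~Jong's theorem it is defined over $R$. Hence $w_i\in\WW$, that is, $\kappa_i=0$.
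\end{proof}

\begin{lem}\label{lem:invertible}
The operator $\Psi$ is bijective on $H^\vee$.
\end{lem}

\begin{proof}
By Fitting's lemma we must show that $H_0^\vee=0$. By Lemma~\ref{lem:support}, each $\lambda\in H_0^\vee$ is a sum, over the supersingular points, of continuous linear forms on the modules $\VV_n\otimes\Omega\otimes R$. Fix one such point. Let $\WW$ be the dual of $\VV_n\otimes R$, made into an $F$-crystal by the transpose $\varphi$ of $\Sym^n\Ver$. The pairing
$$
(w,\eta)\longmapsto\Tr_{W/\Z_p}\Res\langle w,\eta\rangle
$$
identifies $\WW\otimes(\OE/R)$ with the continuous dual of $\VV_n\otimes\Omega\otimes R$. The transpose of $\nabla$ is $-\nabla$. The transpose of $\Psi$ is $\varphi$, by (\ref{eqn:res}) and the identity $\langle w,\Psi\eta\rangle=\tr\langle\varphi w,\eta\rangle$. It is injective, since the cokernel of $\Psi$ is killed by $p^n$.

The components at this point of the elements of $H_0^\vee$ therefore span a $W$-module $K$ as in Lemma~\ref{lem:deJong}. So they all vanish.
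\end{proof}

\begin{prop}\label{prop:factor}
Every $\lambda\in H^\vee$ vanishes on the kernel of $\epsilon:H\to eP$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:invertible}, $\Psi^{s!}$ acts trivially on $H^\vee/p$ for large $s$. By Lemma~\ref{lem:Psi}(2), for each $\eta$ the reduction of $\Psi^{s!}\eta$ lies in $e\Mbar$ for large $s$. So an element of $H^\vee/p$ is determined by its restriction to $e\Mbar\subset eP/p$. Hence $\rank H^\vee\le\rank eP$. On the other hand, $\epsilon$ is surjective by Proposition~\ref{prop:onto}, so it embeds $\Hom(eP,\Z_p)$ in $H^\vee$. The image has finite index, and the assertion follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:classes}}
We return to $Y$. Injectivity in Theorem~\ref{thm:main} follows from Corollary~\ref{cor:bounded}. Let $L\subset L'$ be the images of $M$ and of $H^1_\dR(Y;\VV_n)\otimes\Z_p$ in the vector space
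$$
H^1_\dR(Y;\VV_n)\otimes\Q_p=(H\otimes\Q)^G,
$$
and extend $\epsilon$ linearly to this space. By Corollary~\ref{cor:bounded}, $L$ spans it. A spanning $\Z_p$-submodule of $\Q_p^d$ is open, hence closed, and so it is the sum of a vector subspace and a free module of finite rank. In particular, $L$ contains every vector that is killed by all the linear forms $\mu$ with $\mu(L)\subset\Z_p$.

Given such a $\mu$, define $\lambda(y)=n!\,\mu\big(\sum_{\gamma\in G}\gamma y\big)$ for $y\in H$. By Corollary~\ref{cor:bounded}, $n!\,y$ is the class of a section of $\omega^{n+2}$ on $Z$, and the sum of its translates lies in $M$. Therefore $\lambda\in H^\vee$. On invariant classes $\lambda=n!\,|G|\,\mu$, so Proposition~\ref{prop:factor} shows that $\mu$ kills $\ker\epsilon$. Thus $\ker\epsilon\subset L$.

Since $\epsilon(L)=eP$ by Proposition~\ref{prop:onto}, we get $L=\epsilon^{-1}(eP)$. But $\epsilon(L')\subset eP$, so
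\begin{equation}\label{eqn:final}
L=L'=\epsilon^{-1}(eP).
\end{equation}
This holds for every prime $p$, and both theorems follow. \qed

\begin{rem}
Theorem~\ref{thm:main} implies the same statement for each $\nabla$-stable bundle between $\LL_n$ and $\VV_n$. In particular, symmetric and divided powers define the same integral structure.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:levelone}}
We have $U^s(f-ef)\to0$, and $U$ is an automorphism of $eP$. So $ef$ is integral if and only if $U^sf$ is integral for some $s$. This gives (1).

By (\ref{eqn:final}), part (2) holds with $r=\rank eP=\dim e\Mbar$. A high power of $U$ removes the pole of any $q$-expansion. The group $M_k^!$ has a basis $E_4^aE_6^b\Delta^cj^i$, $i\ge0$, with distinct orders at the cusp and leading coefficients $1$. So the elements of $\Mbar$ without a pole are the reductions of holomorphic forms. On these, $U\equiv T_p$ modulo $p$, and (2) follows.

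For (3), let $g$ be modular of weight $k-2i$ with $1\le i\le k-2$. Then $\D(gE_2^{i-1})$ equals $\frac{k-i-1}{12}\,gE_2^i$ plus terms of smaller depth. So the given form can be written as $f+\D f'$, with $f\in M_k^!\otimes\Q$ and $f'$ quasimodular. Since $f'$ has bounded denominators, $f$ satisfies the condition in (1). \qed

\begin{rem}\label{rem:log}
The formula $\nabla(\Delta\Tn^{12})=\Delta\Tn^{11}(E_2\Tn+12\An)\,dq/q$ shows that
$$
\eta=E_{10}\,(E_2\Tn+12\An)\,\Tn^9\,dq/q
$$
is defined on $\M$ over $\Z$, with a logarithmic pole at the cusp. By (\ref{eqn:example}), $\eta-\frac65\nabla(E_{10}\Tn^{10})=E_6^2+\frac{5184}5\Delta$. So $\Delta/5$ is an integral logarithmic class.

Kazalicki and Scholl represent logarithmic classes by integral forms $\sum a_mq^m$ with $m^{n+1}\mid a_m$ for $m<0$. If $\Delta/5-\D^{11}g$ were such a form, then the principal part of $g$, and hence $g$ itself, would be $5$-integral. This is impossible. So their description does not extend to small primes, even modulo torsion, and it is essential in Theorem~\ref{thm:main} that arbitrary integral principal parts are allowed.
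\end{rem}

\section{The kernel and cokernel in level one}

In this section $Y=\M$ and $n\ge2$ is even. Put
$$
Q=\Gamma(\M,\VV_n\otimes\Omega)\big/\big(M^!_{n+2}+\nabla\Gamma(\M,\VV_n)\big).
$$
By (\ref{eqn:edge}), $Q$ is a subgroup of $\coker\varpi$, and the quotient embeds in $H^1(\M,\VV_n)$. The latter group is finite. Indeed, by (\ref{eqn:descent}) its $p$-part is a finitely generated module over $\Z_p[j]/96$. For $p=2,3$, the points with $j\neq0$ have stabilizer $\{\pm1\}$, which acts trivially on $\VV_n$ and has no non-zero homomorphism to a torsion-free group. So the module is supported at $j=0$.

The bundle $\VV_n$ has no non-zero horizontal section, so $\D^{n+1}$ is injective. The proof of Corollary~\ref{cor:bounded} then shows that $f\mapsto\D^{n+1}f/n!$ gives an isomorphism
\begin{equation}\label{eqn:kernel}
\ker\big(\phi:M^!_{-n}/n!\To\Gamma(\M,\VV_n)/n!\big)\ \overset{\sim}{\To}\ \ker\varpi .
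\end{equation}

\subsection{The ordinary locus}
Fix $p$, and put $a=v_p(n!)$ and $z=t^{p^a}$. Modulo $p^a$, the maps $\nabla$ and $\phi$ commute with multiplication by $z$. So the $p$-parts $K_p$ of $\ker\varpi$ and $Q_p$ of $Q$ are finitely generated modules over $(\Z/p^a)[z]$.

\begin{lem}\label{lem:generic}
As abelian groups, $K_p[1/z]\cong P_{-n}/p^a$ and $Q_p[1/z]\cong\bigoplus_{k=1}^nP_{2k-n}/k$.
\end{lem}

\begin{proof}
Inverting $z$ replaces $\Gamma$ by $\Gord$. We use (\ref{eqn:split}), and treat the summands $\ker U$ and $\operatorname{im}V$ separately. On $\ker U$ the operator $\D$ is bijective. So $\phi$ is injective modulo $p^a$ there, by (\ref{eqn:formulas}), and $\nabla$ is surjective, by (\ref{eqn:nabla}). This summand contributes nothing.

On $\operatorname{im}V$ the operators $\D^i/i!$ are integral, by (\ref{eqn:UV}). So $\phi$ vanishes modulo $p^a$ on $VP_{-n}\cong P_{-n}$, which gives the first isomorphism. For the second, write $s=\sum s_kX^k$ and $\eta=\sum\eta_kX^k$. Then $Q_p[1/z]$ is the cokernel of
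$$
\frac{\partial}{\partial X}+\D=\exp(-X\D)\circ\frac{\partial}{\partial X}\circ\exp(X\D),
$$
regarded as a map from polynomials modulo $X^{n+1}$ to polynomials modulo $X^n$, with coefficients in $\operatorname{im}V$. The exponentials are integral automorphisms. So the cokernel is isomorphic to that of $\partial/\partial X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}(1)]
By Pr\"ufer's theorem, an abelian $p$-group $A$ of finite exponent is a direct sum of cyclic groups. The multiplicity of $\Z/p^i$ is the dimension of
$$
u_i(A)=(A[p]\cap p^{i-1}A)/(A[p]\cap p^iA).
$$
If $A$ is a finitely generated $(\Z/p^a)[z]$-module, then $u_i(A)$ is a finitely generated $\F_p[z]$-module. So it is infinite if and only if $u_i(A)[1/z]=u_i(A[1/z])$ is infinite. Now $P_k/p$ is infinite for every even $k$. By Lemma~\ref{lem:generic}, $u_i(K_p)$ is infinite exactly when $i=a$, and $u_i(Q_p)$ is infinite exactly when $p^i\le n$. Finiteness of $u_i$ is unaffected by passing to a subgroup of finite index, so the latter statement also holds for the $p$-part of $\coker\varpi$. The groups are countable and only finitely many primes occur, so the result follows.
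\end{proof}

\subsection{The exponent}
By part (1), the least common multiple of $1,\dots,n$ kills the cokernel up to a finite group. Much larger orders come from the supersingular points. Write $(n)_i=n!/(n-i)!$.

\begin{prop}\label{prop:order}
Suppose that $p\ge13$ and that $v_p((n)_i)<i$ for $1\le i\le n$. Then $Q$ has an element of order $p^b$, where $b=\lfloor (n+1)/(p+1)\rfloor$.
\end{prop}

\begin{proof}
Let $M=M^!_{n+2}\otimes\Z_p$, on which $T_p=U+p^{n+1}V$ acts. For $\eta\in\Gamma(\M,\VV_n\otimes\Omega)\otimes\Z_p$ we have $\pi(\eta)\in\frac1{n!}M$. By (\ref{eqn:UV}) and (\ref{eqn:formulas}),
$$
T_p\pi(\eta)=\sum_{i=0}^n\frac{(-p)^i}{(n)_i}\D^iU\eta_{n-i}+p^{n+1}V\pi(\eta).
$$
The hypothesis shows that $T_p\pi(\eta)$ lies in $M$ and is congruent to $U\eta_n$ modulo $p$. By Lemma~\ref{lem:Psi}(2), and since $p\nmid|G|$, the map $T_p\pi$ is surjective modulo $p$. Moreover, $T_p\pi(\nabla s)=T_p\D^{n+1}s_0/n!$ is divisible by $p^{n+1}/n!$, and hence by $p^b$.

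As $p\ge13$, there is a supersingular curve with $j\ne0,1728$. Lift it to a curve $E$ over $W=W(\Fbar)$, and evaluate forms on $E$ using a generator of $\omega_E$. The series $[p](X)/X$ of the formal group is a unit times an Eisenstein polynomial of degree $p^2-1$. So the non-zero $p$-torsion points have valuation $1/(p^2-1)$. An isogeny $\psi:E\to E'$ of degree $p$ acts on differentials, up to a unit, by the product of the non-zero points of its kernel. This product has valuation $1/(p+1)$. For $f\in M$ it follows that
$$
(T_pf)(E)=\frac1p\sum_\psi\psi^*f(E')
$$
has valuation at least $\frac{n+2}{p+1}-1$. Since it lies in $W$, it is divisible by $p^b$.

Thus $\eta\mapsto(T_p\pi(\eta))(E)$ induces a homomorphism $Q_p\to W/p^b$. Its image contains a unit, because $T_p\pi$ is surjective modulo $p$ and the monomials in $E_4$ and $E_6$ take unit values at $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}(2)]
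The exponent of the kernel, and the upper bound for the exponent $c_n$ of the cokernel, follow from part (1) and Corollary~\ref{cor:bounded}. For the lower bound put $m=(n)_{\lfloor\log n\rfloor}$. Every prime $p\ge13$ not dividing $m$ satisfies the hypothesis of Proposition~\ref{prop:order}. This is clear for $i\le\log n$, while for $i>\log n$ we have
$$
v_p((n)_i)=v_p(i!)+v_p\binom ni\le\frac i{12}+\frac{\log n}{\log p}<i .
$$
Since $\log m\le(\log n)^2$, Mertens' estimate gives $\sum_{p\mid m}(\log p)/p=O(\log\log n)$. Therefore
$$
\log c_n\ \ge\sum_{\substack{13\le p\le n\\ p\nmid m}}\Big(\frac{n}{p+1}-1\Big)\log p\ =\ n\log n-O(n\log\log n).\qedhere
$$
\end{proof}

\subsection{Other base rings}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}(3)]
If $n\ge4$ and $n!\in R^\times$, then $6\in R^\times$. So vector bundles on $\M_R$ have no higher cohomology. Also $\LL_n=\VV_n$ over $R$, and Lemma~\ref{lem:split} shows that $\varpi$ is an isomorphism.

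Otherwise $R$ maps to a field $\kappa$ of characteristic $p\le n$. By (\ref{eqn:split}) there is an $\eta\in\Gamma(\M,\VV_n\otimes\Omega)$ whose component $\eta_{p-1}$ has non-zero image in $\F_p\lp q\rp$. After multiplying $\eta$ by a power of $j$, we may assume that the leading exponent of this series is divisible by $p$. If the class of $\eta$ over $R$ were in the image of $\varpi$, then (\ref{eqn:nabla}) would give $\eta_{p-1}=\D s_{p-1}$ in $\kappa\lp q\rp$. But a series in the image of $\D$ has no term whose exponent is divisible by $p$. So $\varpi$ is not surjective.
\end{proof}

\end{document}
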